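\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short proof of spherical flocking]{A short proof of spherical flocking \\ based on a splitting of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Lieb proved that the ground states of the Burchard--Choksi--Topaloglu flocking model are balls once the mass is large. We give a short proof of this theorem, for the full range of exponents and with an explicit mass threshold. The idea is to write the interaction kernel as a sum of two kernels, each of which is minimized by a ball, one by Riesz's classical inequality and the other by expanding a square.
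\end{abstract}

\maketitle

\section{Introduction and main result}

In the model of Burchard, Choksi and Topaloglu \cite{BCT}, a flock is a density $\rho$ on $\R^N$ with values in $[0,1]$. Its members attract each other at long range and repel each other at short range, as expressed by the energy
$$
\mathcal E_{\alpha,\lambda}[\rho] = \frac12 \iint_{\R^N\times\R^N} \rho(x) \left( |x-y|^\alpha + |x-y|^{-\lambda} \right) \rho(y)\,dx\,dy \,.
$$
The ground states of mass $m$ are the minimizers for
$$
E_{\alpha,\lambda}(m) = \inf\left\{ \mathcal E_{\alpha,\lambda}[\rho] :\ 0\leq \rho\leq 1 \,,\ \int_{\R^N} \rho\,dx = m \right\}.
$$
The purpose of this note is to give a simple proof of the following theorem of Frank and Lieb \cite[Thm.~1]{FL}.

\begin{theorem}\label{main}
For $\alpha>0$ and $0<\lambda<N-1$ there is a finite $m_{N,\alpha,\lambda}$ with the following property. If $m\geq m_{N,\alpha,\lambda}$, then $\rho$ is a minimizer for $E_{\alpha,\lambda}(m)$ if and only if it agrees almost everywhere with the characteristic function of a ball of measure $m$.
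\end{theorem}

\begin{remarks}
(1) One can take $m_{N,\alpha,\lambda}=\omega\,\epsilon_*^{-N/(\alpha+\lambda)}$, where $\omega$ is the measure of the unit ball and $\epsilon_*$ is given by \eqref{eq:constants}. We have not tried to optimize this value. The exact threshold for the second variation at the ball to be nonnegative was found by Bonacini, Cristoferi and Topaloglu \cite{BoCrTo}.\\
(2) The range of $\lambda$ cannot be enlarged, since for $N-1\leq\lambda<N$ no ball is a minimizer \cite[Rem.~11]{FL}.\\
(3) The case $\alpha=2$ goes back to \cite{BCT} and rests on convexity, a method which Lopes \cite{Lo} extended to $2<\alpha\leq4$.
\end{remarks}

The proof in \cite{FL} has two hard parts. One is a quantitative rearrangement inequality, derived from a theorem of Christ \cite{Ch,FL2}. The other is an iteration over dyadic scales, which shows that a minimizer can differ from a ball only in a thin shell. Carazzato \cite{Ca} adapted this scheme to more general repulsive kernels. Both parts are absent from our proof. We compare an arbitrary density directly with the ball, so we also need no existence theorem, no Euler--Lagrange equation and no bound on the diameter of the support.

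Here is the idea. After scaling, the kernel is $r^\alpha+\epsilon r^{-\lambda}$, where $r=|x-y|$ and $\epsilon$ is small. With $q$ a truncated version of $r^2$ and $C$ a constant, we write
\begin{equation}\label{eq:idea}
r^\alpha+\epsilon r^{-\lambda}
= \Big( r^\alpha-\epsilon r^{-\lambda}-2\epsilon C q(r) \Big) + 2\epsilon \Big( r^{-\lambda}+Cq(r) \Big).
\end{equation}
For large $C$ the ball minimizes the energy of the second bracket, essentially because this is the easy case $\alpha=2$. With $C$ fixed and $\epsilon$ small, the first bracket is increasing in $r$, so the ball minimizes its energy as well, by Riesz's rearrangement inequality.

The closest precedent for \eqref{eq:idea} is the work of Yan and Yao \cite{YY}. They prove stability estimates for monotone kernels by splitting off a quadratic, or truncated quadratic, kernel and applying Riesz's inequality to the rest. This requires a kernel which is not flatter than $r^2$ at the origin, and so excludes $r^\alpha$ with $\alpha>2$. We combine their device with the convexity argument of \cite{BCT} and add two observations. The first is that one should put \emph{twice} the repulsion into the second bracket. This leaves the increasing term $-\epsilon r^{-\lambda}$ in the first bracket, where it makes up for any flatness of $r^\alpha$. The second is that truncating the coordinates yields a bound for the kernel $q$ which holds for every density and exactly matches the loss in the repulsive term (Lemmas \ref{repulsive} and \ref{quadratic}).

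Section \ref{sec:single} contains one estimate for each of the three kinds of kernels in \eqref{eq:idea}. In Section \ref{sec:proof} we add them up.

\medskip

Throughout, $B$ is the unit ball centered at the origin and $\omega=|B|$. We call $\rho$ \emph{admissible} if $0\leq\rho\leq1$ and $\int\rho\,dx=\omega$. For a function $k$ on $(0,\infty)$ we put
$$
\I_k[f] := \frac12\iint f(x)\,k(|x-y|)\,f(y)\,dx\,dy \,,
\qquad
\D_k[\rho] := \I_k[\rho]-\I_k[\1_B] \,,
$$
and for $k(r)=r^\mu$ we write $\I_\mu$ and $\D_\mu$. Note that $\D_k[\rho]$ is linear in $k$ and does not change when $\rho$ is translated.

\section{Estimates for single kernels}\label{sec:single}

\subsection{Increasing kernels}

This subsection is classical. We call a function symmetric decreasing if it is nonnegative, radial and non-increasing in $|x|$. Convolutions of such functions are again symmetric decreasing, as one sees by writing both factors as superpositions of characteristic functions of centered balls. Riesz's inequality \cite[Thm.~3.7]{LL} states that, for symmetric decreasing $g$ vanishing at infinity and $0\leq\rho\in L^1(\R^N)$,
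\begin{equation}\label{eq:riesz}
\int \rho\,(g*\rho)\,dx \leq \int \rho^*\,(g*\rho^*)\,dx \,,
\end{equation}
where $\rho^*$ is the symmetric decreasing rearrangement of $\rho$. We also use the bathtub principle: if $u$ is symmetric decreasing and $\rho$ is admissible, then
\begin{equation}\label{eq:bathtub}
\int \rho\, u\,dx \leq \int_B u\,dx \,,
\end{equation}
because $(\rho-\1_B)(u-u|_{\partial B})\leq0$. Applied to the translates of $\rho$, this gives
\begin{equation}\label{eq:potential}
\int \frac{\rho(y)}{|x-y|^{s}}\,dy \leq \int_B\frac{dy}{|y|^s} = \frac{N\omega}{N-s}
\qquad\text{for}\ x\in\R^N,\ 0<s<N \,.
\end{equation}

\begin{lemma}\label{monotone}
Let $h:(0,\infty)\to\R$ be non-decreasing and let $\rho$ be admissible. If $\I_{|h|}[\rho]$ and $\I_{|h|}[\1_B]$ are finite, then $\D_h[\rho]\geq0$.
\end{lemma}

\begin{proof}
Replacing $h$ by $\max\{-n,\min\{h,n\}\}$ and using dominated convergence, we may assume that $h$ is bounded. Then $g(x):=\sup h-h(|x|)$ is symmetric decreasing and vanishes at infinity. Since $\rho^*$ is admissible, \eqref{eq:riesz} and two applications of \eqref{eq:bathtub} yield
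$$
\int \rho\,(g*\rho)\,dx \leq \int_B g*\rho^*\,dx = \int \rho^*\,(g*\1_B)\,dx \leq \int_B g*\1_B\,dx \,.
$$
This is the claim, since the constant $\sup h$ does not contribute to $\D_h[\rho]$.
\end{proof}

\subsection{The repulsive kernel}

We measure the deviation of $\rho$ from $\1_B$ by
$$
W[\rho] := \omega\int d(x)\,|\rho(x)-\1_B(x)|\,dx \,,
\qquad
d(x):=\min\big\{ \big||x|-1\big|,\,1\big\} \,.
$$
This quantity vanishes only if $\rho=\1_B$ almost everywhere. The next lemma comes from linearizing at the ball, as in the first half of the proof of \cite[Prop.~7]{FL}.

\begin{lemma}\label{repulsive}
Let $0<\lambda<N-1$ and $\kappa:=N^2/(N-1-\lambda)$. Then every admissible $\rho$ satisfies
$$
\D_{-\lambda}[\rho] \geq -\kappa\, W[\rho] \,.
$$
\end{lemma}

\begin{proof}
The potential $\phi:=|x|^{-\lambda}*\1_B$ is radial and continuous. Let $\phi_1$ be its value on $\partial B$. Since $\lambda+1<N$, the function $|x|^{-\lambda}$ has a locally integrable weak gradient of length $\lambda|x|^{-\lambda-1}$. Hence, by \eqref{eq:potential},
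$$
0\leq\phi\leq\frac{N\omega}{N-\lambda}\leq\kappa\omega
\qquad\text{and}\qquad
|\nabla\phi|\leq\frac{\lambda N\omega}{N-1-\lambda}\leq\kappa\omega \,.
$$
Together these bounds give $|\phi-\phi_1|\leq\kappa\omega\, d$.

Let $f:=\rho-\1_B$. The integral $\I_{-\lambda}[f]$ converges absolutely by \eqref{eq:potential}. It is nonnegative, because $|x|^{-\lambda}=\Gamma(\lambda/2)^{-1}\int_0^\infty e^{-t|x|^2}t^{\lambda/2-1}\,dt$ and Gaussians have positive Fourier transforms. Using $\int f\,dx=0$ we conclude that
\[
\D_{-\lambda}[\rho] = \int\phi f\,dx+\I_{-\lambda}[f] \geq \int(\phi-\phi_1)f\,dx \geq -\kappa\,W[\rho] \,. \qedhere
\]
\end{proof}

\subsection{A truncated quadratic kernel}

Let
$$
q(r):=\min\{r,r_1\}^2 \,,\qquad r_1:=4\sqrt N \,.
$$
For the kernel $r^2$ one would move the center of mass to the origin and expand the square. We do the same in truncated coordinates. (The resulting center is known in statistics as Huber's estimator of location \cite{Hu}.)

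\begin{lemma}\label{quadratic}
After a suitable translation, every admissible $\rho$ satisfies
$$
\D_q[\rho]\geq W[\rho] \,.
$$
\end{lemma}

\begin{proof}
Let $\tau(s):=\max\{-2,\min\{s,2\}\}$ and $T(x):=(\tau(x_1),\ldots,\tau(x_N))$. For each $j$, the function $a\mapsto\int\tau(x_j-a)\rho(x)\,dx$ is continuous and tends to $\mp2\omega$ as $a\to\pm\infty$, so it has a zero. After translating $\rho$ we may therefore assume that $\int T(x)\rho(x)\,dx=0$.

The map $T$ does not increase distances and its range is a cube of diameter $r_1$. Thus $q(|x-y|)\geq|T(x)-T(y)|^2$, and so
$$
\I_q[\rho] \geq \frac12\iint\rho(x)\,|T(x)-T(y)|^2\rho(y)\,dx\,dy = \omega\int|T|^2\rho\,dx \,.
$$
With $\1_B$ in place of $\rho$ this holds with equality, since $T(x)=x$ on $B$ and $q(r)=r^2$ for $r\leq2$. Subtracting, and using $\int(\rho-\1_B)\,dx=0$, we find
$$
\D_q[\rho] \geq \omega\int\left(|T|^2-1\right)(\rho-\1_B)\,dx \,.
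$$
In $B$ we have $\rho-\1_B\leq0$ and $|T|^2-1=|x|^2-1\leq-d$. Outside $B$ we have $\rho-\1_B\geq0$ and $|T|\geq\min\{|x|,2\}=1+d$, so $|T|^2-1\geq d$. In both cases the integrand is at least $d\,|\rho-\1_B|$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Step 1}

We first scale to the unit ball. Write $m=\omega R^N$ and $\epsilon:=R^{-\alpha-\lambda}$. The competitors for $E_{\alpha,\lambda}(m)$ are the functions $\rho(\cdot/R)$ with $\rho$ admissible, and
$$
\mathcal E_{\alpha,\lambda}[\rho(\cdot/R)]-\mathcal E_{\alpha,\lambda}[\1_{RB}] = R^{2N+\alpha}\big(\D_\alpha[\rho]+\epsilon\,\D_{-\lambda}[\rho]\big).
$$
We have to show that for large $m$ the right side is nonnegative and vanishes only if $\rho$ is a translate of $\1_B$. We do this for $\epsilon\leq\epsilon_*$, where, with $\kappa$ and $r_1$ as above,
\begin{equation}\label{eq:constants}
\epsilon_*:=\frac{\alpha}{8\kappa}\,\min\left\{r_0^{\alpha-2},\,r_1^{\alpha-2}\right\},
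\qquad
r_0:=\left(\frac{\lambda}{8\kappa}\right)^{1/(\lambda+2)}<1 \,.
\end{equation}

\subsection{Step 2}

We split the kernel as in \eqref{eq:idea} with $C=2\kappa$, and check that the first bracket,
$$
h(r):=r^\alpha-\epsilon r^{-\lambda}-4\epsilon\kappa\,q(r) \,,
$$
is increasing. It is continuous and, for $r\neq r_1$,
$$
\frac{h'(r)}{r} = \alpha r^{\alpha-2}+\epsilon\lambda r^{-\lambda-2}-8\epsilon\kappa\,\1_{\{r<r_1\}} \,.
$$
For $r\leq r_0$ the second term is at least $8\epsilon\kappa$, by the choice of $r_0$. For $r_0\leq r<r_1$ the first term is at least $8\epsilon_*\kappa\geq8\epsilon\kappa$. For $r>r_1$ the negative term is absent. So $h'>0$ in all three cases.

\subsection{Step 3}

It remains to add the three estimates.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\epsilon\leq\epsilon_*$ and let $\rho$ be admissible. We may assume that $\I_\alpha[\rho]<\infty$, since otherwise $\rho$ has infinite energy. Then $\I_{|h|}[\rho]$ and $\I_{|h|}[\1_B]$ are finite, by \eqref{eq:potential} and the boundedness of $q$. Translate $\rho$ as in Lemma \ref{quadratic}. By Step 2 and Lemmas \ref{monotone}, \ref{repulsive} and \ref{quadratic},
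\begin{equation}\label{eq:final}
\D_\alpha[\rho]+\epsilon\,\D_{-\lambda}[\rho]
= \D_h[\rho]+2\epsilon\big(\D_{-\lambda}[\rho]+2\kappa\,\D_q[\rho]\big)
\geq 2\epsilon\kappa\,W[\rho] \,.
\end{equation}
The right side is positive unless $\rho=\1_B$ almost everywhere. In view of Step 1, the theorem follows.
\end{proof}

\begin{remark}
The quantitative rearrangement inequality \cite[Thm.~5]{FL}, which is an input to the original proof, is a by-product of ours for all $\alpha>0$ and $N\geq2$. Indeed, let $\delta:=\|\rho-\1_B\|_1$ and $t:=\delta/(2^{N+1}\omega)<1$. The set $\{d<t\}$ has measure $\omega((1+t)^N-(1-t)^N)\leq2^N\omega t=\delta/2$, so $W[\rho]\geq\omega t\delta/2=2^{-N-2}\delta^2$. Moreover, $\D_{-\lambda}[\rho]\leq0$ by Lemma \ref{monotone}. Thus \eqref{eq:final} with $\lambda=1/2$ and $\epsilon=\epsilon_*$ gives
$$
\I_\alpha[\rho]-\I_\alpha[\1_B] \geq 2^{-N-1}\epsilon_*\kappa\,\inf_{a\in\R^N}\|\rho-\1_{B+a}\|_1^2
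$$
for every admissible $\rho$.
\end{remark}

\end{document}
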